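\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Plane Spanners in Hilbert Geometries and Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane spanner of a point set is a crossing-free graph on the points whose path lengths approximate all pairwise distances. A classical theorem of Chew states that in the Euclidean plane a constant approximation factor, or stretch, is always attainable. We prove that the same holds for every continuous metric on a convex planar domain in which line segments are shortest paths. This includes the hyperbolic plane and all planar Hilbert geometries, where the Delaunay graph can have linear stretch. The spanner has no Steiner points, and its stretch is an absolute constant, independent of the metric. The theorem also holds for geodesic distance in a simple polygon. For polygons with holes we show that it is false: there are $n$ points for which every spanner made of non-crossing shortest paths has stretch $\Omega(\log n)$. Constant stretch is restored, for any number of holes, if the edges need only be locally shortest.
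\end{abstract}

\section{Introduction}

Paul Chew showed in 1986 that every finite set of sites in the Euclidean plane is the vertex set of a plane straight-line graph that preserves all distances up to a constant factor~\cite{chew}. Such a graph is called a \emph{plane spanner}, and the factor is its \emph{stretch} (see Section~\ref{sec:prelim} for definitions). The Delaunay triangulation is a plane spanner~\cite{dfs}, with stretch less than $1.998$~\cite{xia}. Variants of it give plane spanners for convex distance functions~\cite{bccs} and among polygonal obstacles, provided that every corner of an obstacle is a site~\cite{chew,bosekeil}. Bose and Smid~\cite{bosesmid} survey the subject.

Two natural settings are not covered by these results. The first consists of the metrics of Hilbert's fourth problem, in which line segments are shortest paths. Besides norms, the main examples are the Hilbert geometries~\cite{handbook}, one of which is the hyperbolic plane. Kisfaludi-Bak and van Wordragen constructed linear-size hyperbolic spanners whose edges may cross~\cite{kbvw1}, as well as crossing-free ones that use additional vertices, called Steiner points~\cite{kbvw2}. Gezalyan et al.~\cite{gezalyan} proved that the Delaunay graph in a polygonal Hilbert geometry is plane and contains the minimum spanning tree, which bounds its stretch on $n$ sites by $n-1$. The second setting is geodesic distance in a polygon whose corners are not sites. Here sparse spanners are known~\cite{abam1,abam2,bhore}, again with no guarantee against crossings. To our knowledge, it has been open whether plane spanners of constant stretch exist, even in the hyperbolic plane or in a simple polygon.

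The closest general result is the solution of Gupta's Steiner point removal problem~\cite{gupta} for planar graphs, due to Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{chang}. In both settings it yields an abstract planar graph on the sites with constant stretch. It does not prevent crossings when the edges of that graph are drawn as shortest paths.

In this paper we settle the question in both settings. We show that there is an absolute constant $t$ such that every finite set of sites has a plane $t$-spanner without Steiner points, for every metric of the first kind and in every simple polygon. Both statements follow from one theorem (Theorem~\ref{thm:main}), which holds in any polygonal domain and produces edges that are locally shortest. The constant is inherited from a partition theorem of~\cite{chang}, and we have not tried to make it small.

The proof has two steps. We first join the sites by disjoint curves whose own lengths give constant stretch (Section~\ref{sec:forest}). For this we divide lengths by the distance to the nearest site, as in the quasihyperbolic metric of Gehring and Palka~\cite{gehring}. One application of the partition theorem then replaces the scale-by-scale clustering of~\cite{filtser,chang}. We then pull all the curves tight around the sites (Section~\ref{sec:tighten}). Tight curves are familiar from work on Euclidean homotopic shortest paths~\cite{hs,ekl}, and we give a direct argument that works for all our metrics.

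When the domain has holes, a locally shortest path need not be shortest, and the distinction turns out to be essential. In Section~\ref{sec:holes} we construct $n$ sites in a Euclidean polygon with holes for which every spanner made of non-crossing shortest paths has stretch at least $\frac15\log_2 n$. This rules out a constant bound. We do not determine the exact growth rate in this case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective Metrics}

Throughout, $\Omega\subseteq\RE^2$ is an open convex set and $\|\cdot\|$ is the Euclidean norm.

\begin{definition}[Projective metric]
A metric $d$ on $\Omega$ is \emph{projective} if it is continuous on $\Omega\times\Omega$ and $d(x,z)=d(x,y)+d(y,z)$ whenever $y$ lies on the segment $xz$. It is \emph{strict} if this equality holds for no other $y$.
\end{definition}

Every norm defines a projective metric. If $\Omega$ is bounded, another example is the \emph{Hilbert metric}
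\[
 d(x,y)=\frac12\ln\frac{\|y-a\|\,\|x-b\|}{\|x-a\|\,\|y-b\|},
\]
where $a,b\in\partial\Omega$ and the points $a,x,y,b$ lie on a line in this order. When $\Omega$ is a disk, this is the Klein model of the hyperbolic plane.

We need two elementary facts. If $d$ is projective and $\eta>0$, then $d(x,y)+\eta\|x-y\|$ is a strict projective metric. Also, if two segments $aa'$ and $bb'$ have a common point, then the triangle inequality through that point gives
\begin{equation}\label{eq:uncross}
 d(a,b')+d(b,a')\le d(a,a')+d(b,b').
\end{equation}

\subsection{Polygonal Domains and Plane Spanners}

A \emph{polygonal domain} is a compact connected region bounded by finitely many disjoint simple closed polygonal curves. Fix a projective metric $d$ on $\Omega$, a polygonal domain $D\subset\Omega$, and a set $P\subset\interior(D)$ of $n\ge2$ \emph{sites}. The \emph{length} of a polygonal path is the sum of the $d$-lengths of its segments. The \emph{geodesic distance} $d_D(p,q)$ is the infimum of the lengths of polygonal paths from $p$ to $q$ in $D$. For two sites, the infimum is the same over paths in $\interior(D)$, since $d$ is continuous and a path can be pushed slightly off the boundary.

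A polygonal path in $D$ is \emph{taut} if it changes direction only at vertices of $D$, and at each such turn the angle between its two segments, measured inside $D$, exceeds $\pi$. These are the paths that are locally shortest in the Euclidean sense. If $D$ is convex, they are line segments. If $D$ is a simple polygon, the only taut path between two points is their Euclidean shortest path in $D$~\cite{lp,hs}.

\begin{definition}[Plane spanner]
A \emph{network} on $P$ is a finite set of polygonal paths in $D$, called \emph{edges}, each joining two distinct sites. It is a \emph{$t$-spanner} if any two sites $p,q$ are joined by a sequence of edges of total length at most $t\cdot d_D(p,q)$. The least such $t$ is its \emph{stretch}.

The network is \emph{non-crossing} if for every $\eps>0$ there are pairwise disjoint simple arcs in $D$, one within Fr\'echet distance $\eps$ of each edge. It is \emph{plane} if, in addition, no edge passes through a site except at its two ends.
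\end{definition}

Edges may thus touch, as shortest paths do when they bend around a common corner. For segments we recover the usual notion. Indeed, suppose that two distinct segments with ends in $P$ have no site in their interiors. If they meet other than at a common end, they cross transversally, and no small perturbation separates them.

\subsection{The Stretch of the Delaunay Graph}

The \emph{Delaunay graph} joins two sites if they lie on the boundary of a metric ball with no site in its interior. The next lemma explains why we cannot use it.

\begin{lemma}\label{lem:delaunay}
For every $n\ge2$ and $\eps>0$ there are $n$ sites in the hyperbolic plane whose Delaunay graph has stretch at least $n-1-\eps$.
\end{lemma}

\begin{proof}
In the upper half-plane model, let $p_i=(iM,1)$ for $1\le i\le n$. Hyperbolic balls are Euclidean disks in this model. If $j>i+1$, a ball with $p_i$ and $p_j$ on its boundary therefore has $p_{i+1}$ in its interior. Hence Delaunay edges join only consecutive sites. The distance between $p_i$ and $p_j$ is $2\arsinh(M|i-j|/2)$, so the ratio of any two nonzero distances tends to $1$ as $M\to\infty$. A path from $p_1$ to $p_n$ needs $n-1$ edges, and the claim follows.
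\end{proof}

On these sites the stretch of any graph tends to its unweighted diameter. Consequently, in the hyperbolic plane no bound smaller than $2$ holds for plane spanners, and constant stretch is incompatible with bounded degree.

\subsection{Shortcut Partitions}

Given a partition of the vertices of a graph into \emph{clusters}, the \emph{cluster graph} has one node per cluster, and two clusters are adjacent if some edge joins them. We use the following special case of a theorem of Chang et al.\ on $K_r$-minor-free graphs.

\begin{theorem}[{\cite[Definition~1.1 and Theorem~1.2]{chang}}]\label{thm:partition}
There is an absolute integer constant $h$ with the following property. Let $G$ be a connected planar graph with positive edge weights, and let $0<\Delta<\diam(G)$. Then the vertices of $G$ can be partitioned into clusters so that:
\begin{enumerate}
\item[(i)] Any two vertices of a cluster are joined, within that cluster, by a path of weight at most $\Delta$.
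\item[(ii)] If $u$ and $v$ are at distance at most $\Delta$, then their clusters are joined in the cluster graph by a path with at most $h$ edges, all of whose clusters meet a shortest path from $u$ to $v$.
\end{enumerate}
\end{theorem}

We set $A=18(h+1)$ for the rest of the paper.

\section{Routing Through a Forest}\label{sec:forest}

In this section we construct a spanner whose edges are disjoint but arbitrarily shaped curves. We start from a connected plane straight-line graph $G\subset\interior(D)$ whose vertices include $P$. Let $w$ denote length in $G$, and let $d_G$ be the resulting shortest-path distance.

\subsection{Rescaling the Graph}

Let $\delta$ be the smallest $d_G$-distance between two sites. Subdivide the edges of $G$ until each has length at most $\delta/4$. Since $d$ is projective, this changes no distance. For a vertex $x$ and an edge $uv$, define
\[
 r(x)=\delta+\min_{p\in P}d_G(x,p)
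 \qquad\text{and}\qquad
 w^*(uv)=\frac{w(uv)}{\min\{r(u),r(v)\}}.
\]
Every edge satisfies $w^*(uv)\le1/4$ and $|r(u)-r(v)|\le w(uv)$.

\begin{lemma}\label{lem:scale}
Let $\sigma$ be a path in $G$ starting at $x$, with $w^*(\sigma)\le1/2$. Then $r(x)/2<r(y)<2r(x)$ for every vertex $y$ of $\sigma$, and
\[
 \tfrac12\,r(x)\,w^*(\sigma)\le w(\sigma)<r(x).
\]
\end{lemma}

\begin{proof}
Across an edge $uv$, the value of $r$ changes by a factor of at most $1+w^*(uv)\le e^{w^*(uv)}$. Along $\sigma$ it therefore changes by a factor of at most $e^{1/2}<2$. The bounds on $w(\sigma)$ follow by summing $w(uv)=w^*(uv)\min\{r(u),r(v)\}$ over the edges of $\sigma$.
\end{proof}

Since $r(p)=\delta$ for every site $p$, any two sites are at $w^*$-distance greater than $1/2$. We may therefore apply Theorem~\ref{thm:partition} to the weights $w^*$ with $\Delta=1/2$, and each resulting cluster contains at most one site.

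For a cluster $K$, let $\rho(K)=\min_{x\in K}r(x)$, so that $\rho(K)\ge\delta$. Apply Lemma~\ref{lem:scale} to paths in $K$ starting at a vertex that attains this minimum. It shows that any two vertices of $K$ are joined within $K$ by a path of $w$-length less than $2\rho(K)$. Define the \emph{cost} of a walk $K_0,\ldots,K_\ell$ in the cluster graph to be $\sum_{i=0}^{\ell}\rho(K_i)$.

\begin{lemma}\label{lem:walk}
For any vertices $x$ and $y$, there is a walk from the cluster of $x$ to the cluster of $y$ of cost at most $A\,(d_G(x,y)+r(x))$.
\end{lemma}

\begin{proof}
Let $L=d_G(x,y)$. Traverse a path of $w$-length $L$ from $x$ to $y$, cutting off a piece as soon as its $w^*$-length reaches $1/4$. Every piece has $w^*$-length at most $1/2$, and all but the last have $w^*$-length at least $1/4$.

Consider a piece starting at a vertex $z$. By Theorem~\ref{thm:partition}(ii), the clusters of its ends are joined by a path of at most $h+1$ clusters, each containing a vertex within $w^*$-distance $1/2$ of $z$. By Lemma~\ref{lem:scale}, this path costs at most $2(h+1)\,r(z)$.

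If the piece is not the last one, Lemma~\ref{lem:scale} shows that $r(z)$ is at most $8$ times its $w$-length. For the last piece, $r(z)\le r(x)+L$. Concatenating the paths gives a walk of cost at most $2(h+1)(9L+r(x))\le A(L+r(x))$.
\end{proof}

\subsection{Growing the Trees}

A \emph{site forest} is a spanning forest of $G$ in which each tree contains exactly one site, its root. Let $T_p$ be the tree rooted at $p$. Suppose that some edge of $G$ joins two different trees $T_p$ and $T_q$. Among the paths that run from $p$ within $T_p$, across one such edge, and within $T_q$ to $q$, fix a shortest one and call it the \emph{route} between $p$ and $q$.

\begin{lemma}\label{lem:forest}
There is a site forest in which any two sites $p,q$ are joined by a sequence of routes of total length at most $28A^2\,d_G(p,q)$.
\end{lemma}

\begin{proof}
Let $\varphi(K)$ be the least cost of a walk from $K$ to a cluster containing a site. Choose $x\in K$ with $r(x)=\rho(K)$, and apply Lemma~\ref{lem:walk} to $x$ and its nearest site. This gives $\varphi(K)\le2A\rho(K)$.

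If $K$ contains a site, let $x_K$ be that site. Otherwise $K$ has a neighbor $K'$ with $\varphi(K)=\rho(K)+\varphi(K')$. We call $K'$ the parent of $K$ and select one edge from a vertex $x_K\in K$ to $K'$. Within every cluster $K$ we also select a $w$-shortest-path tree of the induced subgraph, rooted at $x_K$. Since $\varphi$ strictly decreases from a cluster to its parent, the selected edges form a site forest, and each cluster lies in a single tree.

The path from a vertex of $K$ to its root visits $K$ and the ancestors of $K$. In each visited cluster $K''$ it spends length at most $2\rho(K'')+\delta/4\le3\rho(K'')$, counting the edge by which it leaves. Its length is thus at most $3\varphi(K)\le6A\rho(K)$. So if two adjacent clusters $K_1$ and $K_2$ lie in different trees, the route between their roots has length at most
\[
 6A\rho(K_1)+\delta/4+6A\rho(K_2)\le7A\,(\rho(K_1)+\rho(K_2)).
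\]

Now let $p$ and $q$ be distinct sites. Since $r(p)=\delta\le d_G(p,q)$, Lemma~\ref{lem:walk} joins their clusters by a walk of cost at most $2A\,d_G(p,q)$. Whenever this walk moves from one tree to another, take the corresponding route. These routes lead from $p$ to $q$. Each term of the cost is charged at most twice, so their total length is at most $14A\cdot2A\,d_G(p,q)$.
\end{proof}

\subsection{Separating the Routes}

A \emph{drawing} is a set of simple polygonal arcs in $\interior(D)$ that join distinct pairs of distinct sites and meet $P$ and one another only at their ends. Routes may overlap, but they are easily turned into a drawing.

\begin{lemma}\label{lem:drawing}
For every site forest there is a drawing that has, for each route, an arc with the same ends and at most twice the length.
\end{lemma}

\begin{proof}
Place a small Euclidean disk around each vertex of $G$, and a thin strip along each edge between the disks of its ends. In each strip draw one lengthwise segment for every route using that edge, keeping these segments disjoint. In the disk of a site, join the ends of all incoming segments to the site by radii.

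At any other vertex $z$, each route through $z$ uses the edge to the parent of $z$ and exactly one other edge. So the segment ends from the parent strip are consecutive on the circle around $z$ and make up exactly half of all the ends there. Match them to the remaining ends by nested, disjoint chords.

Each route has one non-tree edge, which no other route uses. Starting from the segment in its strip and continuing in both directions, we follow parent strips until we reach the two roots. The arcs obtained in this way form a drawing. Each arc follows its route and has at most two vertices in each disk. Since $d$ is continuous, its length tends to that of the route as the disks shrink.
\end{proof}

\section{Tightening a Drawing}\label{sec:tighten}

Next we pull the arcs of a drawing tight. A tightened arc may bend at sites, and we will cut it there into several edges.

\begin{lemma}\label{lem:tighten}
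For every drawing there is a plane network on $P$ with taut edges, in which the ends of each arc are joined by a sequence of edges of total length at most twice that of the arc.
\end{lemma}

The proof occupies the rest of this section. Fix a triangulation $\TT$ of $D$ whose vertices are the sites and the vertices of $D$. Perturb the drawing so that, apart from their ends, the arcs meet the edges of $\TT$ only in finitely many transversal \emph{crossings}. Replace $d$ by the larger metric $d(x,y)+\eta\|x-y\|$. If the perturbation and $\eta$ are small enough, these two changes together at most double the length of each arc. We may thus assume that $d$ is strict, and it suffices to tighten the arcs with no further increase in length.

\subsection{Removing Returns}

The crossings divide each arc into \emph{pieces}, each lying in one triangle. The \emph{chordal length} of an arc is the sum, over its pieces, of the distance between the two ends of the piece. It is at most the length of the arc. A piece is a \emph{return} if its two ends lie on the same closed side of its triangle and at least one of them is a crossing. We remove returns by the standard normalization of curves in a triangulation.

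\begin{lemma}\label{lem:returns}
The drawing can be changed into one without returns, keeping the ends of all arcs and increasing no chordal length.
\end{lemma}

\begin{proof}
A return and the segment between its ends enclose a region of its triangle. Any other piece entering this region has both ends on that segment, and so it is a return enclosing a smaller region. Choose a return whose region is minimal. No other piece enters the region, and hence there is no crossing strictly between the ends of the return.

We can therefore redraw the return just beyond the side, in the adjacent triangle, without touching anything else. This deletes the one or two crossings at its ends and leaves all other crossings in place. By the triangle inequality, the chordal length does not increase. The number of crossings decreases, so the process terminates.
\end{proof}

Now every piece joins two different sides of a triangle, a corner to the opposite side, or two corners. In the last case the piece is a whole arc. The side between the two corners then has no crossing, since such a crossing would be the end of a return.

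\subsection{Sliding the Crossings}

From now on we regard the crossings as labels, ordered along each edge of $\TT$ as they are in the drawing. A \emph{placement} assigns to each crossing a point of the closed edge on which it lies. It replaces each piece by a straight \emph{chord}. An arc from $p$ to $q$ that crosses the edges $e_1,\ldots,e_k$ thus becomes a polygonal path $p\,x_1\cdots x_k\,q$ with $x_i\in e_i$.

A placement is \emph{optimal} if it minimizes the length of each of these paths. Optimal placements exist by compactness, because different arcs have different crossings. In an optimal placement, the length of each path is at most the chordal length of its arc. An \emph{inversion} is a pair of crossings on the same edge whose assigned points are strictly in the opposite order.

\begin{lemma}\label{lem:sort}
There is an optimal placement without inversions.
\end{lemma}

\begin{proof}
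Start with an optimal placement. On each edge, redistribute the assigned points among the crossings in sorted order. We claim that this does not increase the total chord length in any triangle. Summing over the triangles, the total length of all paths does not increase. Since no path can become shorter, every path keeps its minimum length, and the lemma follows.

To prove the claim, fix a triangle and consider all ways of permuting the assigned points on each of its sides. Among those that minimize the total chord length in this triangle, choose one with the fewest inversions. It suffices to show that it has none.

Suppose that crossing $\alpha$ precedes crossing $\beta$ on a side $e$, but that their points $a$ and $b$ are inverted. Let $\alpha'$ and $\beta'$ be the other ends of their pieces, placed at $a'$ and $b'$. As there are no returns, each of $\alpha',\beta'$ is a crossing on another side or the corner opposite $e$. The other two sides form a path $\Pi$, which we orient from the first endpoint of $e$ to the last. The two pieces do not cross in the drawing, so $\alpha'$ precedes or equals $\beta'$ along $\Pi$.

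If $a'$ precedes or equals $b'$ along $\Pi$, then $b,a,b',a'$ appear in this weak cyclic order around the triangle, and the chords $aa'$ and $bb'$ meet. By~\eqref{eq:uncross}, exchanging $a$ and $b$ does not increase the total length. Otherwise, $\alpha'$ and $\beta'$ must lie on a common side and form an inversion. Then we exchange both pairs, which leaves the set of chords unchanged. Exchanging an inverted pair strictly reduces the number of inversions on its side, so both cases contradict our choice.
\end{proof}

\begin{lemma}\label{lem:taut}
In an optimal placement, the part of a path between two consecutive visits to sites is taut.
\end{lemma}

\begin{proof}
Consider a path $x_0x_1\cdots x_{k+1}$ from $x_0=p$ to $x_{k+1}=q$, with $x_i\in e_i$ for $1\le i\le k$. It is shortest among all polygonal paths from $p$ to $q$ that meet $e_1,\ldots,e_k$ in order. Indeed, the meeting points of such a path define a placement, whose path is no longer by the triangle inequality.

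Let $x_i=\cdots=x_j=z$ be a maximal run of equal points with $z\notin P$, and put $a=x_{i-1}$ and $b=x_{j+1}$. To \emph{cut the corner} at $z$ means to choose points $a'$ and $b'$ on the segments $za$ and $zb$, close to but different from $z$, and to replace $a'zb'$ by the segment $a'b'$. Since $d$ is strict, this shortens the path unless it goes straight through $z$.

Suppose first that $z$ is in the relative interior of $e_i$. Consecutive edges of the sequence are different, so $i=j$. The points $a$ and $b$ lie in the two triangles on opposite sides of $e_i$. After we cut the corner, the path therefore still meets $e_i$. By optimality, it goes straight through $z$.

Otherwise $z$ is a vertex of $D$. Since there are no returns, $e_i,\ldots,e_j$ are consecutive edges of the fan of triangles around $z$. The points $a$ and $b$ lie in the triangles just before $e_i$ and just after $e_j$. Let $\theta$ be the angle between $za$ and $zb$, measured inside $D$. If $\theta<\pi$, then cutting the corner gives a shorter path that still meets $e_i,\ldots,e_j$ in order. Hence $\theta\ge\pi$, as required.
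\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tighten}]
Take an optimal placement without inversions. Cut its paths at all visits to sites, and discard closed parts and duplicates. By Lemma~\ref{lem:taut}, the remaining parts are taut. They form a network with the required length bounds, and no edge passes through a site except at its ends.

It remains to show that the network is non-crossing. As there are no inversions, we can move the assigned points by arbitrarily small amounts so that they become distinct, correctly ordered, and interior to their edges. In each triangle the ends of the chords then have the same cyclic order as the ends of the pieces in the drawing. So the chords in a triangle are disjoint except at shared corners. A chord joining two corners lies on a side without crossings. The perturbed paths are therefore simple and meet only at their ends. The edges of the network correspond to subarcs of these paths with disjoint interiors. Trimming the subarcs slightly makes them pairwise disjoint.
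\end{proof}

\section{Building the Spanner}\label{sec:build}

We can now combine the two steps into our main result.

\begin{theorem}\label{thm:main}
There is an absolute integer constant $t$ with the following property. For every projective metric on an open convex set $\Omega\subseteq\RE^2$, every polygonal domain $D\subset\Omega$, and every finite set $P\subset\interior(D)$, there is a plane $t$-spanner on $P$ whose edges are taut.
\end{theorem}

\begin{proof}
For each pair of sites $p,q$, choose a polygonal path between them in $\interior(D)$ of length at most $2d_D(p,q)$. The overlay of these paths is a connected plane straight-line graph $G$, whose vertices we take to include $P$, and $d_G\le2d_D$ on $P$. Apply Lemmas~\ref{lem:forest}, \ref{lem:drawing}, and~\ref{lem:tighten} in turn. They lose factors of $28A^2$, $2$, and $2$, so we may take $t=224A^2$.
\end{proof}

\begin{corollary}\label{cor:projective}
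For every projective metric on an open convex subset of the plane, every finite set of sites has a plane straight-line $t$-spanner. In particular, this holds in the hyperbolic plane and in every planar Hilbert geometry.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a convex polygon $D\subset\Omega$ that contains the sites in its interior. Then $d_D=d$, and taut paths are segments.
\end{proof}

Unless the sites are collinear, adding edges turns this spanner into a triangulation without increasing its stretch. Taking $d$ to be Euclidean in Theorem~\ref{thm:main}, and recalling that taut paths in a simple polygon are shortest, we obtain the following.

\begin{corollary}\label{cor:polygon}
Every finite set of sites in the interior of a Euclidean simple polygon has a plane $t$-spanner whose edges are shortest paths. In a polygon with any number of holes, the same holds with edges that are locally shortest paths.
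\end{corollary}

Because $t$ does not depend on the metric, there is also a purely combinatorial consequence.

\begin{corollary}\label{cor:lines}
Let $P$ be a finite point set in the plane, and let $\mathcal L$ be a finite set of lines avoiding $P$. There is a plane straight-line graph on $P$ in which any two points separated by exactly $k$ lines are joined by a path with at most $tk$ crossings with the lines.
\end{corollary}

\begin{proof}
Surround each line $\ell\in\mathcal L$ by a strip that avoids $P$. Let $f_\ell$ be the continuous function that is $0$ on one side of the strip, $1$ on the other, and affine within it. Each $f_\ell$ is monotone along every segment, so
\[
 d(x,y)=\eta\|x-y\|+\sum_{\ell\in\mathcal L}|f_\ell(x)-f_\ell(y)|
\]
is a projective metric for every $\eta>0$. Choose $\eta$ with $t\eta\diam(P)<1$ and apply Corollary~\ref{cor:projective}. The resulting path has length less than $tk+1$, and its number of crossings is an integer no larger than its length.
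\end{proof}

\section{Domains with Holes}\label{sec:holes}

In this section the metric is Euclidean. We show that ``locally shortest'' cannot be replaced by ``shortest'' in the second part of Corollary~\ref{cor:polygon}. The construction adds a pair of crossing diagonals to every diamond of the recursive diamond graph~\cite{nr}. A spanner of small stretch must keep one diagonal and give up the other, and the resulting detours accumulate over the levels. A similar accumulation appears in Eppstein's lower bound for $\beta$-skeletons~\cite{eppstein}.

Fix an integer $m\ge1$. For $0\le j\le m-1$ we define a weighted plane graph $G_j$ with two \emph{poles} on its outer face. The graph $G_0$ is a single edge of weight $m$. For $j\ge1$, start with a cycle $u,s,v,s'$, with poles $u$ and $v$, and join a \emph{center} $x$ inside the cycle to all four vertices.
\begin{itemize}
\item The edges $ux$ and $xv$ form the \emph{highway}. Each has weight $2^{j-1}(m-j)$.
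\item The edges $sx$ and $xs'$ form the \emph{rung}. Each has weight $2^j$.
\item Each edge of the cycle is replaced by a copy of $G_{j-1}$, called a \emph{child}, whose poles are the ends of that edge.
\end{itemize}
The poles of $G_j$ are joined by a path of weight $2^j(m-j)$. Let $G=G_{m-1}$, and call each copy of $G_j$ arising in its construction a \emph{block of level $j$}. A block meets the rest of $G$ only at its poles. The graph $G$ is simple and has positive integer weights. Its \emph{sites} are the vertices that are not centers, and their number is
\[
 n_m=2+2\sum_{i=0}^{m-2}4^i=\frac{2\cdot4^{m-1}+4}{3}.
\]

\begin{lemma}\label{lem:noturn}
A shortest path of $G$ between two sites that visits the center of a block uses both edges of its highway or both edges of its rung.
\end{lemma}

\begin{proof}
Otherwise it uses one edge of each, say $ux$ and $xs$. In a block of level $j$, these have total weight $2^{j-1}(m-j+2)$. But $u$ and $s$ are the poles of a child, so they are joined by a path of weight $2^{j-1}(m-j+1)$.
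\end{proof}

\begin{lemma}\label{lem:graph-lower}
Let $G'$ be a spanning subgraph of $G$ that, in every block of positive level, omits both highway edges or both rung edges. Then there are distinct sites $p,q$ with $d_{G'}(p,q)\ge\frac m2\,d_G(p,q)$.
\end{lemma}

\begin{proof}
Suppose that there is no such pair. We show by induction on $j$ that every path of $G'$ that joins the poles of a level-$j$ block and stays in that block has weight at least $2^jm$. This is clear for $j=0$.

Consider a block of level $j\ge1$. If its rung is omitted, a simple path from $s$ to $s'$ in $G'$ must begin by traversing a child from $s$ to $u$ or $v$. It must end by traversing a different child from $u$ or $v$ to $s'$. By induction,
\[
 d_{G'}(s,s')\ge2\cdot2^{j-1}m=\frac m2\cdot2^{j+1}\ge\frac m2\,d_G(s,s'),
\]
contrary to our assumption. So the highway is omitted. A simple path of $G'$ from $u$ to $v$ within the block then begins by traversing one child and ends by traversing another. Its weight is at least $2^jm$, which completes the induction.

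The poles of $G$ are thus at distance at least $2^{m-1}m$ in $G'$. Their distance in $G$ is at most $2^{m-1}$, which again contradicts the assumption.
\end{proof}

It remains to realize $G$ as a polygon with narrow corridors.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there are $n$ sites in a Euclidean polygonal domain such that every non-crossing network whose edges are shortest paths has stretch at least $\frac15\log_2n$.
\end{theorem}

\begin{proof}
Choose $m$ with $n_m\le n<n_{m+1}$. Since $n_{m+1}\le4^m$, we have $m\ge\frac12\log_2n$. Attach a path with $n-n_m$ further sites and edges of weight $1$ to one pole of $G$. This affects neither of the two preceding lemmas.

Take a plane polygonal drawing of $G$ with the given embedding, so small that every edge is shorter than its weight. Lengthen each edge by a zigzag in a thin neighborhood until its length equals its weight. Now thicken the drawing to a polygonal domain $D$, consisting of a small convex \emph{junction} around each vertex and a thin \emph{corridor} along each edge. The corridors are pairwise disjoint. Each meets only the junctions at its two ends, along segments that we call \emph{doors}. Since $D$ contains the drawing, $d_D\le d_G$ on the sites.

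Fix $0<\eta\le1/5$ with $\diam(G)/(1-\eta)<\diam(G)+1$. Make the junctions so small and the corridors so thin that any path through a corridor from door to door has length at least $1-\eta$ times the weight of the corresponding edge.

The \emph{trace} of a path in $D$ between two sites is the walk in $G$ obtained by listing the junctions it visits and suppressing immediate repetitions. The length of a path is at least $1-\eta$ times the weight of its trace. So the trace of a shortest path from $p$ to $q$ has weight at most $d_G(p,q)/(1-\eta)<d_G(p,q)+1$. The weights are integers, and hence this trace is a shortest path of $G$.

Let $H$ be a non-crossing network of shortest paths, and let $G'$ be the spanning subgraph of $G$ formed by the edges of their traces. We claim that $G'$ satisfies the hypothesis of Lemma~\ref{lem:graph-lower}. If not, then by Lemma~\ref{lem:noturn} there is a block in which one trace contains $u,x,v$ and another contains $s,x,s'$.

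The junction of $x$ and its four corridors form a closed topological disk $X$. The doors leading to the junctions of $u,s,v,s'$ lie on its boundary in this cyclic order. The first path has a subpath that starts in the junction of $u$ outside $X$, ends in the junction of $v$ outside $X$, and visits no junctions except those of $u,x,v$. Every sufficiently close arc in $D$ also avoids the other junctions. As $u$ and $v$ are not adjacent in $G$, such an arc must cross $X$ from the door of $u$ to the door of $v$. Likewise, every arc sufficiently close to the second path crosses $X$ from the door of $s$ to the door of $s'$. Two such arcs intersect, contradicting the assumption that $H$ is non-crossing. This proves the claim.

Lemma~\ref{lem:graph-lower} now gives sites $p,q$ whose distance in $H$ is at least
\[
 (1-\eta)\,d_{G'}(p,q)\ \ge\ \frac45\cdot\frac m2\,d_G(p,q)\ \ge\ \frac{\log_2n}{5}\,d_D(p,q).\qedhere
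\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{abam1} M.~A. Abam, M.~Adeli, H.~Homapour, and P.~Z. Asadollahpoor. Geometric spanners for points inside a polygonal domain. In \emph{Proc.\ SoCG}, pages 186--197, 2015.

\bibitem{abam2} M.~A. Abam, M.~de~Berg, and M.~J. Rezaei Seraji. Geodesic spanners for points on a polyhedral terrain. \emph{SIAM J. Comput.}, 48(6):1796--1810, 2019.

\bibitem{bhore} S.~Bhore, B.~Keszegh, A.~Kupavskii, H.~Le, A.~Louvet, D.~P\'alv\"olgyi, and C.~D. T\'oth. Spanners in planar domains via Steiner spanners and non-Steiner tree covers. In \emph{Proc.\ SODA}, pages 4292--4326, 2025.

\bibitem{bccs} P.~Bose, P.~Carmi, S.~Collette, and M.~Smid. On the stretch factor of convex Delaunay graphs. \emph{J. Comput. Geom.}, 1(1):41--56, 2010.

\bibitem{bosekeil} P.~Bose and J.~M. Keil. On the stretch factor of the constrained Delaunay triangulation. In \emph{Proc.\ ISVD}, 2006.

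\bibitem{bosesmid} P.~Bose and M.~Smid. On plane geometric spanners: A survey and open problems. \emph{Comput. Geom.}, 46(7):818--830, 2013.

\bibitem{chang} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In \emph{Proc.\ SODA}, pages 5300--5331, 2024. arXiv:2308.00555.

\bibitem{chew} L.~P. Chew. There are planar graphs almost as good as the complete graph. \emph{J. Comput. Syst. Sci.}, 39(2):205--219, 1989. Preliminary version in \emph{Proc.\ SoCG}, 1986.

\bibitem{dfs} D.~P. Dobkin, S.~J. Friedman, and K.~J. Supowit. Delaunay graphs are almost as good as complete graphs. \emph{Discrete Comput. Geom.}, 5:399--407, 1990.

\bibitem{ekl} A.~Efrat, S.~G. Kobourov, and A.~Lubiw. Computing homotopic shortest paths efficiently. \emph{Comput. Geom.}, 35(3):162--172, 2006.

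\bibitem{eppstein} D.~Eppstein. Beta-skeletons have unbounded dilation. \emph{Comput. Geom.}, 23(1):43--52, 2002.

\bibitem{filtser} A.~Filtser. Scattering and sparse partitions, and their applications. In \emph{Proc.\ ICALP}, 2020.

\bibitem{gehring} F.~W. Gehring and B.~P. Palka. Quasiconformally homogeneous domains. \emph{J. Analyse Math.}, 30:172--199, 1976.

\bibitem{gezalyan} A.~H. Gezalyan, S.~H. Kim, C.~Lopez, D.~Skora, Z.~Stefankovic, and D.~M. Mount. Delaunay triangulations in the Hilbert metric. arXiv:2312.05987, 2023.

\bibitem{gupta} A.~Gupta. Steiner points in tree metrics don't (really) help. In \emph{Proc.\ SODA}, pages 220--227, 2001.

\bibitem{hs} J.~Hershberger and J.~Snoeyink. Computing minimum length paths of a given homotopy class. \emph{Comput. Geom.}, 4(2):63--97, 1994.

\bibitem{kbvw1} S.~Kisfaludi-Bak and G.~van Wordragen. A quadtree, a Steiner spanner, and approximate nearest neighbours in hyperbolic space. In \emph{Proc.\ SoCG}, 2024. arXiv:2305.01356.

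\bibitem{kbvw2} S.~Kisfaludi-Bak and G.~van Wordragen. Fast thick-thin decomposition for sparse spanners on hyperbolic surfaces. arXiv:2608.04585, 2026.

\bibitem{lp} D.~T. Lee and F.~P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. \emph{Networks}, 14(3):393--410, 1984.

\bibitem{nr} I.~Newman and Y.~Rabinovich. A lower bound on the distortion of embedding planar metrics into Euclidean space. \emph{Discrete Comput. Geom.}, 29(1):77--81, 2003.

\bibitem{handbook} A.~Papadopoulos and M.~Troyanov, editors. \emph{Handbook of Hilbert Geometry}. European Mathematical Society, 2014.

\bibitem{xia} G.~Xia. The stretch factor of the Delaunay triangulation is less than 1.998. \emph{SIAM J. Comput.}, 42(4):1620--1659, 2013.

\end{thebibliography}
\end{document}
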